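\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\qed}

\def\cB{{\cal B}}
\def\cG{{\cal G}}
\def\cP{{\cal P}}

\begin{document}

\title{Optimal Dilation--Expansion Trade-offs for Generic Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em generic binary tree} is a complete binary tree that serves as a host for all $n$-node binary trees. Its quality is measured by its {\em expansion}, the ratio of its size to $n$, and by its {\em dilation}, the largest distance at which two adjacent nodes of a guest have to be placed. In 1983, Hong, Mehlhorn and Rosenberg showed that the two costs conflict: polynomial expansion permits constant dilation, whereas expansion less than 2 forces dilation $\Omega(\log\log\log n)$. The best upper bound that we know of for constant expansion is $O(\log\log n)$, which is exponentially larger.

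We determine the optimal dilation up to an additive constant, for every expansion. In particular, it is $2\log\log\log n\pm O(1)$ for every constant expansion larger than 1. No other binary host of the same size gains more than an additive constant, and the complete ternary tree obeys the same trade-off. We also determine, up to a constant factor, the least treewidth of an $N$-node graph containing all $n$-node binary trees, for every $N\geq n$. For graphs of linear size, it is $\Theta(\log\log n)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Background}

Data and computations are frequently organized as binary trees of unpredictable shape, while the structure that holds them has a shape fixed in advance. The complete binary tree is a natural such structure. It can be stored in an array without pointers, and it is the interconnection network of a tree machine. One must then assign the nodes of the given {\em guest} to distinct nodes of the fixed {\em host}. The space overhead of the assignment is its {\em expansion}, the size of the host divided by the size of the guest. The time overhead is its {\em dilation}, the largest distance in the host between two nodes that are adjacent in the guest.

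Hong, Mehlhorn and Rosenberg~\cite{HMR83} discovered that these overheads cannot both be small. They called a complete binary tree {\em generic} when it is used as a host for all $n$-node binary trees, and located three points of the trade-off. Dilation 1 requires expansion $n^{\Omega(\log n)}$. Dilation $O(1)$ is possible with expansion $n^{O(1)}$. Expansion less than 2 requires dilation $\Omega(\log\log\log n)$. They also exhibited the conflict on a single guest: the complete ternary tree can be embedded with dilation 2 and expansion $\Theta(n^{\log_3(4/3)})$, but needs dilation $\Omega(\log\log\log n)$ if the expansion is less than 2.

On the side of upper bounds, Bhatt, Chung, Leighton and Rosenberg~\cite{BCLR86,BCLR89} showed how to map any binary tree to a complete binary tree of linear size with constant dilation, if $O(\log n)$ guest nodes may share a host node. Spreading these nodes out yields a one-to-one embedding with constant expansion and dilation $O(\log\log n)$. To the best of our knowledge, the exponential gap between $\log\log\log n$ and $\log\log n$ has not been closed. Neither do these results describe the range between expansion 2 and polynomial expansion, or say whether some less regular binary tree would be a better host.

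We answer all these questions. Informally, what governs the trade-off is the precision with which a guest must be cut. Removing $w$ nodes suffices to halve a tree with relative error $2^{-\Omega(w)}$. A host with a constant factor of spare room tolerates an error of about $1/\log n$ on each of its levels, so $w=O(\log\log n)$ is enough, and $w$ nodes can be gathered within a region of diameter $2\log w+O(1)$. It is less clear that such errors must accumulate in {\em every} host, since an irregular host need not ask for cuts into halves. We show that they do, by constructing the guest one scale at a time, against the host.

\subsection{Other related work}

Richer hosts avoid the conflict altogether. For instance, binary trees can be embedded in hypercubes with constant dilation and constant expansion~\cite{BCLR86,MS88}.

A host that admits dilation 1 for a whole family of guests is called a {\em universal graph}. The least number of edges in a universal graph for $n$-node trees is $\Theta(n\log n)$; see \cite{CG83}, and \cite{BPP26} for recent work. For trees of bounded degree, linearly many edges suffice~\cite{BCLR89,FP87}. Another line of research requires the host to remain tree-like. If it must be a tree, then $n^{\Theta(\log n)}$ nodes are necessary and sufficient~\cite{CGC81,GL68}. Bergold et al.~\cite{BILOSW24} constructed outerplanar universal graphs of polynomial size for trees, and Bastide et al.~\cite{BEGHRW25} constructed universal graphs of polynomial size and treewidth $3k-1$ for the graphs of treewidth $k$. At the other extreme, the decomposition of \cite{BCLR86,BCLR89} gives a universal graph for binary trees with linear size and treewidth $O(\log n)$. For binary trees, our results give the trade-off between these extremes.

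Several ingredients of our proofs come from earlier work. Recursive bisection in which the neighbors of nodes already placed are balanced as separate color classes is due to \cite{BCLR86,BCLR89}. Spending a small relative slack on each level of a separator recursion, in exchange for working at limited precision, is a technique used for ancestry labels by Fraigniaud and Korman~\cite{FK09}. The rounding step in Lemma~\ref{lem:bisect} is the standard linear algebra argument, as in \cite{BF81}. Finally, the obstruction that few edges can only cut off sizes with few nonzero digits from a complete tree is the classical one behind trade-offs such as those of \cite{HMR83}.

\subsection{Our contributions}

For $2\leq n\leq N$, let
\[
\Lambda(n,N)=\log\left(4+\frac{\log n}{\ln\big((N+1)/n\big)}\right).
\]
We prove that the least dilation with which all $n$-node binary trees can be embedded in a complete binary tree with $N$ nodes is
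\[
2\log\Lambda(n,N)\pm O(1).
\]
Some instances of this formula follow.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
Expansion $N/n$ & Optimal dilation, up to $\pm O(1)$\\
\hline
exactly $1$ & $2\log\log n$\\
$1+\epsilon$, where $1/n\leq\epsilon\leq 1$ & $2\log(\log\log n+\log(1/\epsilon))$\\
between $1+1/\log n$ and $2^{(\log n)^{0.99}}$ & $2\log\log\log n$\\
$n^{\epsilon}$, where $1/\log n\leq\epsilon\leq 1/4$ & $2\log\log(1/\epsilon)$\\
\hline
\end{tabular}
\end{center}
The upper bound holds for all guests of bounded degree and bounded treewidth, and the lower bound holds for all $N$-node binary hosts, complete or not. We also show that the same formula gives the optimal dilation of the complete ternary tree in a complete binary tree. This settles the trade-offs of \cite{HMR83} for both generic trees and ternary trees.

The bounds for generic trees rest on a statement about universal graphs. For every $N\geq n$, the least treewidth of an $N$-node graph containing all $n$-node binary trees is $\Theta(\Lambda(n,N))$. Hence treewidth $\Theta(\log\log n)$ is necessary and sufficient for linear size. For a sufficiently large constant treewidth $w$, the optimal size is $n^{1+2^{-\Theta(w)}}$.

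%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\log$ for the logarithm in base 2. A {\em binary tree} is a tree of maximum degree at most 3, and $\cB(n)$ is the family of binary trees with $n$ nodes. The complete binary tree with $h$ levels and $2^h-1$ nodes is denoted by $B_h$. The root of a rooted tree has depth 0.

An {\em embedding} of a graph $G$ in a graph $H$ is a one-to-one mapping from $V(G)$ to $V(H)$. Its {\em dilation} is the maximum distance in $H$ between the images of two adjacent nodes of $G$. We say that $H$ is {\em universal} for a family if it contains each member as a subgraph, not necessarily induced.

A {\em tree decomposition} of $G$ assigns a {\em bag} of nodes of $G$ to each node of a tree, so that both ends of every edge of $G$ share a bag, and the bags containing any given node form a nonempty subtree. The {\em treewidth} of $G$ is the least $k$ for which bags of size at most $k+1$ suffice. We use the following standard fact~\cite{RS86}: if the nodes of a graph of treewidth at most $k$ have nonnegative weights, then one can remove at most $k+1$ nodes so that each remaining component has at most half of the total weight. Let $\cG(n,k,\Delta)$ be the family of $n$-node graphs with treewidth at most $k$ and maximum degree at most $\Delta$.

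Throughout, $n$ is the size of the guest and $N$ is the size of the host, with $2\leq n\leq N$. We set
\[
s=\ln\frac{N+1}{n}>0 \qquad\mbox{and}\qquad \Lambda=\Lambda(n,N)=\log\left(4+\frac{\log n}{s}\right)>2.
\]

An edge {\em leaves} a set $A$ of nodes if exactly one of its ends is in $A$. For a node $v$ of a rooted forest $F$, let $F_v$ be the subtree formed by $v$ and its descendants.

\begin{lemma}\label{lem:cut}
Let $F$ be a rooted forest with node weights $\omega$, and let $A\subseteq V(F)$. Then $\omega(A)$ is the sum of one term $\omega(F_r)$ for each root $r\in A$, and one term $\pm\omega(F_v)$ for each edge leaving $A$, where $v$ is the lower end of that edge.
\end{lemma}

\begin{proof}
The value of the indicator function of $A$ at a node $x$ equals its value at the root above $x$, plus its changes along the path from this root to $x$. Multiply by $\omega(x)$ and sum over $x$.
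\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A low dilation embedding and a universal graph for $\cG(n,k,\Delta)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we establish the upper bounds. We group the $N$ nodes of the host into sets of size about $W=O(\Lambda)$, arranged in a balanced binary tree that we call the {\em frame}. The guest is pushed down the frame. Each frame node keeps a separator of the part that it receives, and sends the two sides to its children.

Two points need care. First, a separator of size $O(\Lambda)$ cannot in general produce equal sides. We therefore keep track of the free room below each frame node, and show that the errors never exhaust it. Second, once a guest node is placed, its neighbors must be placed within a constant number of levels. To prevent them from crowding into one frame node, we split them evenly at every step. The next lemma provides the separators.

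\begin{lemma}\label{lem:bisect}
Let $G$ be a graph of treewidth at most $k$, let $D_1,\dots,D_r\subseteq V(G)$, and let $0<\delta<1/2$. There is a partition of $V(G)$ into sets $S$, $P_0$ and $P_1$, with no edge between $P_0$ and $P_1$, such that
\[
|S|\leq (k+1)\,r\left\lceil\log (r^2/\delta)\right\rceil
\quad\mbox{and}\quad
|P_j\cap D_i|\leq (1/2+\delta)|D_i| \;\mbox{ for all $i$ and $j$.}
\]
\end{lemma}

\begin{proof}
Give each node $v$ the weight $\sum_{i:\,v\in D_i}1/|D_i|$. The total weight is at most $r$. We maintain a set $S$, and a number $x_C\in[0,1]$ for each component $C$ of $G-S$, such that for every $i$,
\begin{equation}\label{eq:half}
\sum_C x_C\,|C\cap D_i|\leq |D_i|/2
\qquad\mbox{and}\qquad
\sum_C (1-x_C)\,|C\cap D_i|\leq |D_i|/2.
\end{equation}
Initially $S=\emptyset$ and every $x_C$ is $1/2$. Call $C$ {\em fractional} if $0<x_C<1$. The following two operations preserve (\ref{eq:half}).
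\begin{itemize}
\item {\em Rounding.} If more than $r$ components are fractional, then there is a nonzero direction in which their values can move without changing any of the $r$ sums $\sum_C x_C|C\cap D_i|$. Move until some value reaches 0 or 1. Repeat until at most $r$ components are fractional.
\item {\em Splitting.} From each fractional component, move at most $k+1$ nodes to $S$, so that each remaining piece has at most half of the weight of the component. The pieces inherit the value of the component.
\end{itemize}
Round once, and then perform $q=\lceil\log(r^2/\delta)\rceil$ times a splitting followed by a rounding. At the end, $|S|\leq(k+1)rq$, and there are at most $r$ fractional components, each of weight at most $r2^{-q}$. Their total weight is at most $\delta$, so together they contain at most $\delta|D_i|$ nodes of each $D_i$. Let $P_1$ be the union of the components with $x_C=1$, and let $P_0$ be the union of the others.
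\end{proof}

\begin{theorem}\label{thm:upper}
Fix positive integers $k$ and $\Delta$. For all $2\leq n\leq N$, the following hold.
\begin{enumerate}
\item There is a universal graph for $\cG(n,k,\Delta)$ with $N$ nodes and treewidth $O(\Lambda)$.
\item If $N=2^h-1$, then every graph in $\cG(n,k,\Delta)$ has an embedding in $B_h$ with dilation at most $2\log\Lambda+O(1)$.
\end{enumerate}
The implied constants depend only on $k$ and $\Delta$.
\end{theorem}

\begin{proof}
Let $c$ be the least positive integer with $2\Delta(2/3)^{c-1}\leq 1/2$, and let
\[
\delta=\min\left\{\frac16,\ \frac{s}{2\log(N+1)}\right\}.
\]
Let $W=2^a$ be the least power of 2 that is at least $4(k+1)c\lceil\log(c^2/\delta)\rceil$. As $\log(N+1)=\log n+s\log e$, we have $1/\delta\leq 2(4+(\log n)/s)=2^{\Lambda+1}$. Hence $W=O(\Lambda)$.

The {\em frame} is a rooted tree in which each node $t$ has a {\em capacity} $M_t$ and a {\em quota} $W_t$. The root has capacity $N$ and quota $2W-1$. All other nodes have quota $W$. If $M_t\leq W_t$, then $t$ is a leaf. Otherwise, $t$ has two children $t_0$ and $t_1$, with capacities
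\[
M_{t_0}=\lceil (M_t-W_t)/2\rceil \qquad\mbox{and}\qquad M_{t_1}=\lfloor (M_t-W_t)/2\rfloor.
\]
The node $t$ owns $\min\{M_t,W_t\}$ {\em slots}, so there are $N$ slots in all. Capacities at least halve from parent to child, and a parent has capacity at least 2. Thus all depths are at most $\log N$.

\begin{claim}\label{claim:frame}
The nodes of every $G\in\cG(n,k,\Delta)$ can be assigned to distinct slots so that, for each edge of $G$, the owners of the two slots are equal, or one is an ancestor of the other at distance at most $c$.
\end{claim}

We process the frame from the root down. A node $t$ receives a set $A_t\subseteq V(G)$, keeps a subset $X_t$ for its own slots, and divides the rest between its children. The root receives $V(G)$. For $1\leq j\leq c$, let $D_t^j$ be the set of nodes in $A_t$ having a neighbor kept by the ancestor of $t$ at distance $j$. (This set is empty if there is no such ancestor.) We maintain four invariants, in which $d$ denotes the depth of $t$.
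\begin{itemize}
\item[(a)] $|A_t|\leq n(1/2+\delta)^d$.
\item[(b)] $M_t-|A_t|+1\geq 2^{-d}\left(N+1-n(1+2\delta)^d\right)$.
\item[(c)] The outer end of each edge leaving $A_t$ is kept by an ancestor of $t$ at distance at most $c$.
\item[(d)] $|D_t^j|\leq 2\Delta W(2/3)^{j-1}$ for $1\leq j\leq c$.
\end{itemize}
They hold at the root. Suppose that they hold at $t$, and write $A=A_t$. We have
\[
n(1+2\delta)^d\leq n e^{2\delta\log N}<ne^s=N+1.
\]
So the right-hand side of (b) is positive, and by integrality, $|A|\leq M_t$. If $|A|\leq W_t$, we set $X_t=A$. This set fits in the slots of $t$, and nothing remains to be done below $t$.

Assume then that $|A|>W_t$, in which case $t$ has children. Let $Q=D_t^c$. By (d) and the choice of $c$, we have $|Q|\leq W/2$. Apply Lemma~\ref{lem:bisect} to the graph induced by $A\setminus Q$, with the $c$ sets
\[
A\setminus Q,\quad D_t^1\setminus Q,\quad\dots,\quad D_t^{c-1}\setminus Q.
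\]
We obtain two sides and a separator $S$ with $|S|\leq W/4$. Start with $X_t=Q\cup S$. While $|X_t|<W_t$, move a node to $X_t$ from a side that is currently largest. Finally, give the larger side to $t_0$ and the other to $t_1$, and let $a_0\geq a_1$ be their sizes. Then $a_0+a_1=|A|-W_t$, and
\begin{equation}\label{eq:diff}
a_0-a_1\leq\max\{1,2\delta|A|\}.
\end{equation}
Indeed, if the sizes of the sides differ by at most 1 at some moment, they do so until the end. If not, all the moves are made from the same side, which remains the larger one. Since $|Q|+2|S|\leq W_t$, we then get
\[
a_0\leq(1/2+\delta)(|A|-|Q|)-(W_t-|Q|-|S|)\leq\frac{|A|-W_t}{2}+\delta|A|,
\]
which gives (\ref{eq:diff}).

Let us check the invariants at the children. Invariant (a) follows from Lemma~\ref{lem:bisect}. Invariant (c) holds because no edge joins the two sides and $Q\subseteq X_t$. Invariant (d) holds for $j=1$ because $X_t$ has at most $2\Delta W$ neighbors. It holds for $j>1$ because $D_{t_i}^j=A_{t_i}\cap D_t^{j-1}$ and $1/2+\delta\leq 2/3$.

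For (b), the two numbers $M_{t_i}-a_i$ sum to $M_t-|A|$. Since $M_{t_0}-M_{t_1}\in\{0,1\}$, inequality (\ref{eq:diff}) shows that they differ by at most $1+2\delta|A|$. Using (a) and (b) at $t$, we obtain
\begin{eqnarray*}
M_{t_i}-a_i+1 &\geq& \frac{M_t-|A|+1}{2}-\delta|A|\\
&\geq& 2^{-d-1}\left(N+1-n(1+2\delta)^d-2\delta n(1+2\delta)^d\right)\\
&=& 2^{-d-1}\left(N+1-n(1+2\delta)^{d+1}\right).
\end{eqnarray*}
The process therefore places all of $G$. Consider adjacent nodes $u\in X_t$ and $v\in X_{t'}$ with $t\neq t'$. By symmetry, we may assume that $t'$ is not a descendant of $t$. Then the edge $uv$ leaves $A_t$, and (c) yields Claim~\ref{claim:frame}.

\medskip
For the first item of the theorem, let the bag of $t$ consist of the slots of $t$ and of its ancestors at distance at most $c$. Make two slots adjacent whenever they share a bag. The resulting $N$-node graph is universal by the claim, and the bags form a tree decomposition in which each bag has size at most $2(c+1)W=O(\Lambda)$.

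For the second item, let $N=2^h-1$. If $h\leq a+1$, then every embedding has dilation at most $2a$. Otherwise, a frame node of depth $d\geq 1$ has capacity $W(2^{h-a-d}-1)$. So the frame is $B_{h-a}$, and we identify it with the top $h-a$ levels of $B_h$. As slots of the root, take the $2W-1$ nodes of $B_h$ of depth at most $a$. As slots of a frame node of depth $d\geq1$, take its $W$ descendants of depth $d+a$ in $B_h$. These sets are disjoint, and every slot is within distance $a$ of its owner. By the claim, the dilation is at most $2a+c\leq 2\log\Lambda+O(1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A matching lower bound for every host of $\cB(n)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that a host of treewidth $w$ wastes a fraction $2^{-O(w)}$ of its room once every $O(w)$ levels. No fixed guest can witness this, as the host could be that very guest. We thus grow the guest from its leaves up, while merging the nodes of the host into larger and larger clusters. Each cluster carries a budget, which bounds the part of the guest that it can hold.

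In one round, we assemble copies of the current guest into a block, and put a copy of this block at each leaf of a complete binary tree. Few guest edges leave a cluster. Hence, when measured in blocks, the content of a cluster is close to an integer with few nonzero signed binary digits. Such integers are rare, and we are free to choose the size of a block. For a good choice, many budgets are far from all these integers, and can be decreased. The decreases are never undone, because all later guests are made of copies of the present one.

The clusters are merged by means of the following lemma.

\begin{lemma}\label{lem:cluster}
Let $z>0$, and consider a binary tree whose nodes have weights in $[0,z]$, with total weight $\Gamma\geq z$. Its nodes can be partitioned into at most $10\Gamma/z$ connected sets, each having weight at most $z$ and at most three leaving edges.
\end{lemma}

\begin{proof}
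Root the tree. While the remaining tree weighs more than $z$, choose a deepest node whose remaining subtree weighs more than $z$, delete the edges incident to this node, and set that subtree aside. There are at most $\Gamma/z$ steps. So we delete at most $3\Gamma/z$ edges, and every resulting piece weighs at most $z$.

Define the {\em excess} of a piece with $\beta$ leaving edges as $\max\{\beta-3,0\}$. The total excess is at most $6\Gamma/z$. If $\beta\geq4$, then the smallest subtree containing the $\beta$ leaving edges has $\beta$ leaves, and hence at least two nodes of degree 3. Deleting an edge between two such nodes yields pieces with $\beta_1,\beta_2\geq3$ leaving edges, where $\beta_1+\beta_2=\beta+2$. This lowers the total excess by 1. When no excess is left, there are at most $9\Gamma/z+1\leq10\Gamma/z$ pieces.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $2\leq n\leq N$, every $N$-node universal graph for $\cB(n)$ has treewidth at least $\Lambda/2400$.
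\end{theorem}

\begin{proof}
Let $H$ be such a graph, and let $w\geq1$ be its treewidth. Set
\[
b=9(w+1),\qquad L=16b,\qquad K=2^L.
\]
We shall prove that
\begin{equation}\label{eq:goal}
(\log n)/s\leq K^8.
\end{equation}
This gives $\Lambda\leq 8L+1\leq2400w$, as required. If $n<(4K^2)^3$, then $n\leq K^7$ and $s\geq\ln(1+1/n)\geq1/(2n)$, so $(\log n)/s\leq14LK^7\leq K^8$. From now on, we assume that $n^{1/3}\geq4K^2$.

\medskip
Take a tree decomposition of $H$ with bags of size at most $w+1$. For each node $x$ of $H$, attach a new leaf with bag $\{x\}$ to a bag containing $x$, and identify $x$ with this leaf. Then split the nodes of degree more than 3 by duplicating their bags. We obtain a tree decomposition over a binary tree $R$ with $V(H)\subseteq V(R)$. A {\em cluster} is a connected set of nodes of $R$ that is left by at most three edges of $R$.

\begin{claim}\label{claim:boundary}
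If $F$ is a subgraph of $H$ of maximum degree at most 3, then at most $b$ edges of $F$ leave any cluster.
\end{claim}

Indeed, the ends of such an edge are separated in $R$ by one of the at most three edges of $R$ leaving the cluster. An edge of $H$ whose ends are separated by an edge $e$ of $R$ has an end in the intersection of the two bags at $e$. This intersection has at most $w+1$ nodes, each incident to at most three edges of $F$. The claim follows.

\medskip
We next describe the guests. Let $T_0$ be a path with $y_0=\lceil n^{1/3}\rceil$ nodes, rooted at one end. To {\em join} $j$ rooted trees, take a rooted tree with $j$ leaves in which each internal node has two children, and identify its leaves with their roots. All our guests are obtained from copies of $T_0$ by repeated joins, so they are binary trees. We call the nodes in the copies of $T_0$ {\em marked}. A guest has fewer unmarked nodes than copies of $T_0$. Therefore, a guest with $y$ marked nodes has at most $y(1+1/y_0)$ nodes.

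\begin{definition}
A {\em packing} of a guest $T$ is a subgraph of $H$ consisting of node-disjoint copies of $T$, with their roots and marks. A {\em budget} for $T$ is a partition $\cP$ of $V(R)$ into clusters, together with reals $g(A)\geq0$ for $A\in\cP$, such that every packing of $T$ has at most $g(A)$ marked nodes in each $A\in\cP$. The {\em total} of the budget is $\sum_{A\in\cP}g(A)$.
\end{definition}

\begin{claim}\label{claim:total}
If a guest $T$ has $y\leq2n^{2/3}$ marked nodes, then every budget for $T$ has total at least $n-3n^{2/3}$.
\end{claim}

To see this, join $\nu=\lfloor n/(y(1+1/y_0))\rfloor\geq1$ copies of $T$. The result has at most $n$ nodes, so it extends to a tree in $\cB(n)$ and is a subgraph of $H$. Hence some packing of $T$ has $\nu y\geq n-n/y_0-y\geq n-3n^{2/3}$ marked nodes, which proves Claim~\ref{claim:total}.

\medskip
Let
\[
m=\left\lfloor\frac{\log n}{6(L+1)}\right\rfloor .
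\]
Then $m\geq1$ and $y_0(4K^2)^m\leq2n^{2/3}$. The heart of the proof is the next claim.

\begin{claim}\label{claim:main}
For each $i$ with $0\leq i\leq m$, there is a guest $T_i$ with $y_i\leq y_0(4K^2)^i$ marked nodes, and a budget for $T_i$ whose values are at most $y_i$ and whose total is at most $N(1-\frac{1}{4K})^i$.
\end{claim}

For $i=0$, partition $V(R)$ into singletons. Give the value 1 to the nodes of $H$, and 0 to the others. Suppose now that $i<m$, and that $T_i$ and its budget have been found. Let $\Gamma$ be the total of this budget, and let $z=K^2y_i$. By Claim~\ref{claim:total},
\[
z\leq2n^{2/3}\leq n-3n^{2/3}\leq\Gamma .
\]
Contracting the clusters of the budget turns $R$ into a binary tree, whose nodes we weight by the budget values. Apply Lemma~\ref{lem:cluster} to this tree, and undo the contractions. We get a coarser partition $\cP$ into at most $10\Gamma/z$ clusters. For $A\in\cP$, let $g(A)\leq z$ be the sum of the old values inside $A$. Then $(\cP,g)$ is again a budget for $T_i$, with total $\Gamma$. Call $A$ {\em heavy} if $g(A)\geq z/20$. The other clusters contribute at most $\Gamma/2$, so the heavy ones contribute at least $\Gamma/2$.

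Let $\Sigma$ be the set of integers that are sums of at most $2b$ terms from $\{\pm2^j \mid 0\leq j\leq L+1\}$, repetitions allowed. Counting multisets, we have
\[
|\Sigma|\leq\binom{2L+4+2b}{2b}\leq(18e)^{2b}\leq2^{12b}.
\]
For a heavy cluster $A$ and an integer $p$ with $K\leq p<2K$, let $x_p(A)=g(A)/(py_i)$. Say that $p$ is {\em good} for $A$ if
\[
\Sigma\cap\big[\,x_p(A)-b-1,\ x_p(A)+b\,\big]=\emptyset .
\]
Consecutive values of $x_p(A)$ differ by
\[
\frac{g(A)}{p(p+1)y_i}\geq\frac{z/20}{4K^2y_i}=\frac1{80}.
\]
Thus each element of $\Sigma$ prevents at most $80(2b+1)+1\leq2^b$ values of $p$ from being good. Since $2^{13b}\leq K/2$, at least half of the $K$ values of $p$ are good for $A$. By averaging, we can fix a value $p$ such that the heavy clusters for which $p$ is good contribute at least $\Gamma/4$ to the total.

A {\em block} is a fixed join of $p$ copies of $T_i$. It has $u=py_i$ marked nodes. Let $T_{i+1}$ be the join of $2K=2^{L+1}$ blocks along a complete binary tree. Its number of marked nodes is $y_{i+1}=2Ku$, and
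\[
z<y_{i+1}\leq4K^2y_i .
\]
A packing of $T_{i+1}$ contains a packing of $T_i$ with the same marked nodes. So $(\cP,g)$ is also a budget for $T_{i+1}$, and its values are less than $y_{i+1}$. It remains to decrease its total.

Let $A$ be a heavy cluster for which $p$ is good. Let $F$ be any packing of $T_{i+1}$, and let $f\leq g(A)$ be its number of marked nodes in $A$. As $f<y_{i+1}$, no tree of $F$ lies entirely in $A$. Hence each tree of $F$ rooted in $A$ has an edge leaving $A$. By Claim~\ref{claim:boundary}, at most $b$ edges of $F$ leave $A$, and so at most $b$ roots of $F$ lie in $A$.

Apply Lemma~\ref{lem:cut} to $F$, with weight 1 on marked nodes and weight 0 elsewhere. If $v$ is the root of a block, or lies above the blocks, then $F_v$ has weight $2^ju$ for some $0\leq j\leq L+1$. For any other $v$, it has weight at most $u$. There are at most $2b$ terms of the first kind and at most $b$ terms of the second kind. Consequently,
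\[
|f/u-\sigma|\leq b \qquad\mbox{for some $\sigma\in\Sigma$.}
\]
Since $f/u\leq x_p(A)$, we have $\sigma\leq x_p(A)+b$. But $p$ is good for $A$, so in fact $\sigma<x_p(A)-b-1$. It follows that $f/u<x_p(A)-1$, that is,
\[
f<g(A)-u\leq(1-1/K)\,g(A),
\]
where the last step uses $u\geq Ky_i=z/K$. This holds for every packing of $T_{i+1}$. We may therefore multiply $g(A)$ by $1-1/K$ for all the heavy clusters for which $p$ is good, and still have a budget for $T_{i+1}$. The total drops by at least $\Gamma/(4K)$, and Claim~\ref{claim:main} is established.

\medskip
Comparing Claims~\ref{claim:total} and~\ref{claim:main} for $T_m$, we get
\[
Ne^{-m/(4K)}\geq n\left(1-3n^{-1/3}\right)\geq ne^{-6n^{-1/3}}.
\]
Recall that $n^{1/3}\geq4K^2$ and $m\geq1$. Hence
\[
s\geq\frac{m}{4K}-\frac{6}{4K^2}\geq\frac{m}{8K}\geq\frac{\log n}{96K(L+1)}\geq\frac{\log n}{K^2},
\]
which implies (\ref{eq:goal}).
\end{proof}

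As $\cB(n)\subseteq\cG(n,1,3)$, Theorems~\ref{thm:upper} and~\ref{thm:lower} match.

\begin{corollary}\label{cor:treewidth}
For all $2\leq n\leq N$, the least treewidth of an $N$-node universal graph for $\cB(n)$ is $\Theta(\Lambda)$.
\end{corollary}

The trade-off for generic trees is now a short step away.

\begin{corollary}\label{cor:generic}
Let $N=2^h-1\geq n\geq2$. The least $D$ such that every tree in $\cB(n)$ has an embedding in $B_h$ with dilation at most $D$ is $2\log\Lambda\pm O(1)$. The lower bound holds for every binary host with $N$ nodes, and for every $N\geq n$.
\end{corollary}

\begin{proof}
The upper bound is in Theorem~\ref{thm:upper}. Conversely, let $B$ be a binary tree with $N$ nodes that hosts all trees in $\cB(n)$ with dilation at most $D$. Connect every two nodes at distance at most $D$ in $B$. The resulting graph is universal for $\cB(n)$. Assigning to each node of $B$ the ball of radius $\lceil D/2\rceil$ around it gives a tree decomposition of this graph: two nodes at distance at most $D$ both lie in the ball around a middle node of the path between them, and the centers of the balls containing a given node form a subtree. Each ball has fewer than $3\cdot2^{\lceil D/2\rceil}$ nodes. By Theorem~\ref{thm:lower}, $3\cdot2^{\lceil D/2\rceil}\geq\Lambda/2400$.
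\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The optimal dilation of the complete ternary tree}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When the host is complete, the guest need not be tailored to it: the complete ternary tree is already as hard as any binary tree, up to an additive constant. The freedom to choose block sizes is replaced by the fact that powers of 2 and powers of 3 are never very close. We use the following special case of the Baker--Fel'dman bound on linear forms in logarithms.

\begin{lemma}\label{lem:baker}{\rm (see \cite[Theorem 3.1]{B75})}\\
There is a positive integer $\mu$ such that $|p\ln2-q\ln3|\geq(p+1)^{-\mu}$ for all integers $p\geq1$ and $q$.
\end{lemma}

\begin{theorem}\label{thm:ternary}
Let $Y$ be the complete ternary tree with $n=(3^t-1)/2$ nodes, where $t\geq2$, and let $N=2^h-1\geq n$. The least dilation of an embedding of $Y$ in $B_h$ is $2\log\Lambda\pm O(1)$. In particular, it is $2\log\log\log n\pm O(1)$ when $B_h$ is the smallest complete binary tree with at least $n$ nodes.
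\end{theorem}

\begin{proof}
We first observe that $s$ cannot be very small. Since $2^{h+1}\geq2n+2>3^t$, Lemma~\ref{lem:baker} gives
\[
s=\ln\frac{2^{h+1}}{3^t-1}>(h+1)\ln2-t\ln3\geq(h+2)^{-\mu}.
\]
If $s<1$, then $h\leq\log n+2$, and therefore
\begin{equation}\label{eq:small}
\log n\leq(\log n)/s\leq(\log n+4)^{\mu+1}.
\end{equation}
For the smallest host we have $s\leq\ln2$, so $\Lambda=\Theta(\log\log n)$. Thus the second assertion follows from the first. The upper bound in the first assertion is Theorem~\ref{thm:upper} with $k=1$ and $\Delta=4$.

For the lower bound, fix an embedding with dilation $D$, and let $\beta=2\lceil12\cdot2^{D/2}\rceil+4$. It suffices to prove that $\Lambda=O(\beta)$. Call an integer {\em sparse} if it is a sum of at most $\beta$ terms of the form $\pm3^r$, with integers $r\geq0$.

For a node $x$ of $B_h$, let $n_x$ be the number of nodes of $Y$ mapped to the subtree of $x$. An edge of $Y$ leaving this set of nodes has an end mapped within distance $D/2$ of $x$. Hence there are at most $12\cdot2^{D/2}$ such edges. Each subtree $Y_v$ has size $(3^r-1)/2$ for some $r$. By Lemma~\ref{lem:cut}, the integer $2n_x+2$ is sparse.

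Let $u_0=2$, and for $1\leq j\leq h$, let $u_j$ be the maximum of $2n_x+2$ over the nodes $x$ whose subtree has $j$ levels. All the $u_j$ are sparse, $u_h=2n+2$, and $u_{j+1}\leq2u_j$. So the {\em losses} $\lambda_j=\ln(2u_j/u_{j+1})$ are nonnegative, and
\begin{equation}\label{eq:loss}
\sum_{j=0}^{h-1}\lambda_j=\ln\frac{N+1}{n+1}<s .
\end{equation}
Fix a positive integer $\alpha$, depending only on $\mu$, such that $2^\alpha>e(2\mu\alpha+1)$. Let $J=2^{\alpha\beta}$.

\begin{claim}\label{claim:window}
Among any $J$ consecutive indices in $\{0,\dots,h\}$, there are two, $j<j'$, such that $\lambda_j+\dots+\lambda_{j'-1}\geq J^{-\mu}/2$.
\end{claim}

Write integers in base 3 with the digits $-1$, $0$ and $1$. Adding $\pm3^r$ increases the number of nonzero digits by at most one, because a carry only passes through positions that were already nonzero. Hence a positive sparse integer has the form
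\[
3^r\Big(1+\sum_{i\geq1}d_i3^{-i}\Big),\qquad d_i\in\{-1,0,1\},
\]
with at most $\beta$ nonzero $d_i$. The factor in parentheses is larger than $1/2$. Let $\ell=\mu\alpha\beta$. The number of possible sequences $(d_1,\dots,d_\ell)$ is at most
\[
\binom{2\ell+\beta}{\beta}\leq\big(e(2\mu\alpha+1)\big)^\beta<J .
\]
So two of the given indices, $j<j'$, are such that $u_j$ and $u_{j'}$ have the same sequence. Their factors in parentheses differ by at most $3^{-\ell}$. Thus, for some integer $q$,
\[
\left|\ln(u_{j'}/u_j)-q\ln3\right|\leq2\cdot3^{-\ell}\leq2^{-\ell}/2=J^{-\mu}/2 .
\]
Let $p=j'-j\leq J-1$. The nonnegative number $\lambda_j+\dots+\lambda_{j'-1}=p\ln2-\ln(u_{j'}/u_j)$ is within $J^{-\mu}/2$ of $p\ln2-q\ln3$. By Lemma~\ref{lem:baker}, the latter has absolute value at least $J^{-\mu}$. Claim~\ref{claim:window} follows.

\medskip
Applying the claim to $\lfloor h/J\rfloor$ disjoint groups of indices, and using (\ref{eq:loss}), we get $s\geq\lfloor h/J\rfloor J^{-\mu}/2$. As $h\geq\log n$, this gives
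\[
\log n\leq2(1+s)J^{\mu+1}.
\]
If $s\geq1$, then $(\log n)/s\leq4J^{\mu+1}$. If $s<1$, then $\log n\leq4J^{\mu+1}$, and (\ref{eq:small}) yields $(\log n)/s\leq J^{O(1)}$. In both cases, $\Lambda=O(\log J)=O(\beta)$.
\end{proof}

Theorem~\ref{thm:lower} shows in particular that an outerplanar graph containing all $n$-node binary trees needs $n^{1+\Omega(1)}$ nodes. Planar graphs have unbounded treewidth, and we do not know whether a planar graph of linear size can contain all these trees.

\end{document}
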